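\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cAk}{{\mathcal A}_{k}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{\epsilon}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bu}{{\mathbf u}}
\newcommand\MC{{ \ - \!\!\circ\!\! - \ }}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\title{\bf Sampling Rate Distortion with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
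\maketitle

\begin{abstract}
At each time instant, $k$ of the $m$ components of a discrete memoryless multiple source are sampled, and the samples are compressed with the aim of reproducing all the components. Boda and Narayan studied the resulting sampling rate distortion function for samplers that do not use past source values. We determine it for an arbitrary causal sampler, at every distortion level, with a decoder that is or is not informed of the sampled sets. It is the value of a finite-dimensional convex program, and an exponential strong converse holds. The same formula covers samplers that cannot see the current source letter or that remember only their own output. Next, we show that the upper bound of Boda and Narayan for memoryless sampling with an uninformed decoder can be discontinuous and not tight, which answers their question about its convexity. Finally, we determine the function for noncausal sampling. A look-ahead of $\ell$ letters comes within $O(\ell^{-1}\log \ell)$ of it, and this order cannot be improved in general.
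\end{abstract}

\section{Introduction}

A source has $m$ correlated components, of which only $k$ can be read at any one time. A sampler decides which ones to read, an encoder compresses what was read, and a decoder must reproduce all $m$ components within a prescribed distortion. What is the least rate of compression if the sampler may use everything that the source has emitted so far? Which parts of this knowledge matter, and what more is gained from a view of the future?

The problem was posed by Boda and Narayan \cite{BN17}, who called the least rate the {\it sampling rate distortion function} (SRDf). Their model admits every causal sampler, but their theorems concern samplers that ignore past source values. Building on remote source coding \cite{DT62}, they found the SRDf for fixed-set and for source-independent sampling. Their main result is the SRDf for a memoryless sampler, which sees the current source letter, when the decoder is informed of the sampled sets. They also showed that remembering past sampled sets does not help in these cases. For an uninformed decoder they gave an upper bound and asked whether it is convex, which would make it tight. Sequels treat an unknown source distribution \cite{BN18} and Gaussian sources \cite{Boda}, again without memory in the sampler.

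Closer to our methods is the work on conveying the state of a channel to its receiver \cite{KSC08,CKM13}, and on implicit communication through actions \cite{CZ11,AASP}. A sampler is an encoder for a deterministic channel whose state is the source. The {\it minimum distortion} of a causal sampler, with no limit on the compression rate, therefore follows from the theorem of Choudhuri, Kim and Mitra \cite{CKM13}. Our feasibility constraints have the form found there and by Cuff and Zhao \cite{CZ11}. Like \cite{CKM13}, we use block Markov coding over Shannon strategies \cite{Sha58}. Zhao, Chia and Weissman \cite{ZCW14} place a causal action encoder before a compressor. Their decoder reproduces the modified sequence rather than the original one, and in the causal cases they solve, time-sharing is optimal.

In our setting, a rate-limited link follows the channel and the decoder wants the original source. Two terminals with different observations must then both learn the reproduction, and the sampler's strategy must serve both. The resulting tradeoff between rate and distortion does not appear to have been determined before.

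Our contributions are as follows. We give a single-letter formula for the SRDf of the general causal sampler of \cite{BN17}, for both decoders and all distortion levels. Memory lowers the rate, and it can make feasible distortion levels that no memoryless sampler attains at any rate. The formula extends to samplers with restricted knowledge of the present or the past. Its converse is exponentially strong, and is proved by the change of measure of \cite{GE09,TW20}.

We then return to memoryless sampling with an uninformed decoder. We identify exactly where the bound of \cite{BN17} is tight, and give a source with six letters for which it is not convex. Lastly, we find the SRDf for noncausal sampling and the order at which finite look-ahead approaches it. The upper bound uses the strong functional representation lemma of Li and El Gamal \cite{LE18}. The lower bound rests on a nonsingularity condition like the one that produces a logarithmic redundancy in channel simulation \cite{SW24}.

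Section \ref{s:prelim} sets out the model, and Section \ref{s:results} states the results with examples. Section \ref{s:proofs} gives the achievability proofs and then the converse proofs. The counterexample to convexity is verified in the Appendix.

\section{Preliminaries}\label{s:prelim}

We follow \cite{BN17}, with shorter notation. Let $\cM=\{1,\ldots,m\}$ and $1\le k<m$. Let $\cAk$ be the family of $k$-element subsets of $\cM$, and $M_k=\binom mk\ge2$. The rv $X=X_{\cM}$ has $m$ components and takes values in a finite product set $\cX$. Its pmf $P_X$ has full support, although Theorems \ref{t:causal}, \ref{t:general} and \ref{t:look} do not use this. The components indexed by a set $A$ are written $X_A$. The source consists of i.i.d.\ copies $X_1,X_2,\ldots$ of $X$.

The reproduction alphabet $\cY$ is finite, the distortion measure is $d:\cX\times\cY\to[0,d_{\max}]$, and $d(x^n,y^n)=\frac1n\sum_t d(x_t,y_t)$. For an $\cAk$-valued rv $S$ we write
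\[
Z=(S,X_S),
\]
and denote the alphabet of $Z$ by $\cZ$. Logarithms are binary, $h$ is the binary entropy function, and $a^+=\max\{a,0\}$. A minimum over an empty set is $\infty$. The ordinary rate distortion function of $X$ is $\rho(\Delta)$.

\begin{definition}
A {\it $k$-random sampler} ($k$-RS) is a conditional pmf
\[
P_{S^n|X^n}=\prod_{t=1}^nP_{S_t|X^tS^{t-1}}
\]
on $\cAk^n$. Its output is $Z^n$, where $Z_t$ consists of $S_t$ and the components of $X_t$ in $S_t$. It is {\it memoryless} ($k$-MRS) if the $t$th factor has the form $P_{S_t|X_t}$, which may vary with $t$. A sampler with {\it look-ahead} $\ell$ is obtained by replacing $X^t$ with $X^{\min\{t+\ell,n\}}$. For $\ell=\infty$ it is {\it noncausal}.
\end{definition}

\begin{definition}
Let $T=S$ for an {\it informed} decoder, and let $T$ be a constant for an {\it uninformed} one. A code of length $n$ consists of a sampler, an encoder $f$ on $\cZ^n$ with $\|f\|$ values, and a decoder whose output is $Y^n=\varphi(T^n,f(Z^n))$. Its rate is $\frac1n\log\|f\|$. A number $R\ge0$ is {\it achievable} at level $\Delta\ge0$ if, for each $\ep>0$ and all large $n$, some code has rate below $R+\ep$ and $\E[d(X^n,Y^n)]\le\Delta+\ep$. The SRDf $R(\Delta)$ is the infimum of such $R$.
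\end{definition}

Superscripts $I$ and $U$ indicate the decoder, and are omitted from statements that hold for both. Subscripts $m$, $\ell$ and $\infty$ indicate a $k$-MRS, look-ahead $\ell$ and noncausal sampling.

The next definition separates what a sampler sees of the present from what it retains of the past.

\begin{definition}
A {\it rule} is a map $u:\cX\to\cAk$. Let $\cU$ be a set of rules that includes the $M_k$ constant rules. Let the {\it record} $O$ be a function of $(S,X)$ that determines $Z$. A deterministic {\it $(\cU,O)$-sampler} chooses $U_t\in\cU$ as a function of its past records $O^{t-1}$, and sets $S_t=U_t(X_t)$. A general $(\cU,O)$-sampler is a mixture of deterministic ones, with a private seed independent of the source.
\end{definition}

Four cases are of particular interest.
\begin{center}
\begin{tabular}{l|l|l}
 & $O=(S,X)$ & $O=Z$\\ \hline
all rules & $k$-RS & sees $X_t$, remembers only its output\\
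constant rules & strictly causal & never sees an unsampled value
\end{tabular}
\end{center}
Any $k$-RS is a mixture of deterministic ones, since its choice can be drawn in advance for every time and every history. The same holds with look-ahead. Likewise, a $k$-MRS belongs to the upper right class.

\section{Results}\label{s:results}

Our formulas involve a random rule $U$ independent of $X$, the set $S=U(X)$, and a reproduction $Y$. For $V=T$ or $V=Z$, define
\begin{equation}\label{e:psi}
\Psi(V)=I(X\wedge U,V,Y)-H(V).
\end{equation}
Since $V$ is a function of $(U,X)$ and $U$ is independent of $X$,
\begin{equation}\label{e:psi2}
\Psi(V)=I(X\wedge Y|V,U)-I(U\wedge V)=I(X\wedge Y|U)-I(U,Y\wedge V).
\end{equation}

\begin{theorem}\label{t:causal}
For a $k$-RS and every $\Delta\ge0$,
\begin{align}
R^I(\Delta)&=\min\ \big[I(X\wedge Y|S,U)-I(U\wedge S)\big]^+,\label{e:RI}\\
R^U(\Delta)&=\min\ I(X\wedge Y|U).\label{e:RU}
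\end{align}
The minima are over $P_UP_XP_{Y|UX}$, with $U$ a random rule and $S=U(X)$, subject to
\begin{equation}\label{e:con}
I(X\wedge Y|Z,U)\le I(U\wedge Z),\qquad \E[d(X,Y)]\le\Delta .
\end{equation}
Equivalently, $R(\Delta)=\min\{\Psi(T)^+:\Psi(Z)\le0,\ \E[d(X,Y)]\le\Delta\}$.
\end{theorem}

\noindent{\it Remarks}: (i) In the formula of \cite[Theorems 4, 5]{BN17} for a $k$-MRS, namely $R_m^I=\min I(X_S\wedge Y|S,U)$ with $X\MC U,Z\MC Y$, the rv $U$ only time-shares between rules. Here it carries a message about the past. The encoder receives $I(U\wedge Z)$ bits of this message per letter, so \eqref{e:con} replaces the Markov condition. An informed decoder receives $I(U\wedge S)$ bits, which are deducted from the rate.

\noindent(ii) The minimization is a finite-dimensional convex program (Lemma \ref{l:convex}). At most $|\cZ|+2$ rules are needed. Indeed, with $P_{Y|UX}$ and $P_Z$ held fixed, minimizing $\Psi(T)$ is a linear program in $P_U\ge0$ with $|\cZ|$ equations and two inequalities.

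\begin{corollary}\label{c:free}
For a $k$-RS, $R^U(\Delta)\ge\rho(\Delta)$ and $R^I(\Delta)\ge[\rho(\Delta)-\log M_k]^+$. Both hold with equality for all $\Delta$ if
\[
\frac1{M_k}\sum_{A\in\cAk}H(X_{\cM\setminus A}|X_A)\le\log M_k .
\]
\end{corollary}

\noindent{\it Proof.} The inequalities follow from $\Psi(T)\ge I(X\wedge Y)-H(T)$. For equality, let $(X,Y)$ attain $\rho(\Delta)$, and let $U$ be independent of $(X,Y)$ and uniform over the constant rules. Then $I(U\wedge Z)=I(U\wedge S)=\log M_k$, and the hypothesis gives \eqref{e:con}. \qed

In the examples, $\cY=\cX$, $k=1$, and $d(x,y)$ is the indicator of $x\ne y$. For this measure \cite{Ero58},
\begin{equation}\label{e:ero}
\rho(\Delta)=H(X)-h(\Delta)-\Delta\log(|\cX|-1),\qquad 0\le\Delta\le(|\cX|-1)\min_xP_X(x).
\end{equation}

\begin{example}
Let $X$ have two independent components, Bernoulli($p$) with $0<p\le\frac12$ and Bernoulli($\frac12$). By \cite[Example 2]{BN17}, $R_m^I(\Delta)=h(p)-h(\Delta)$ for $0\le\Delta\le p$. On the same interval, Corollary \ref{c:free} and \eqref{e:ero} give
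\[
R^I(\Delta)=\big[h(p)-h(\Delta)-\Delta\log3\big]^+ .
\]
Thus memory strictly lowers the rate for every $0<\Delta<p$. \qed
\end{example}

Theorem \ref{t:causal} is the case of all rules and $O=(S,X)$ in the following result.

\begin{theorem}\label{t:general}
For a $(\cU,O)$-sampler, the SRDfs are given by \eqref{e:RI}--\eqref{e:con}, with $U$ restricted to $\cU$ and with the additional condition $X\MC U,O\MC Y$. Furthermore, if $0\le R<R(\Delta)$, there is a $\gamma>0$ such that every code of any length $n$ and rate at most $R$ satisfies
\begin{equation}\label{e:strong}
P\big(d(X^n,Y^n)\le\Delta\big)\le2^{-n\gamma}.
\end{equation}
\end{theorem}

\noindent{\it Remark}: For $O=Z$, the first constraint in \eqref{e:con} holds automatically. For example, a sampler that never sees an unsampled value has
\[
R^U(\Delta)=\min I(X_S\wedge Y|S),\qquad R^I(\Delta)=\min\big[I(X_S\wedge Y|S)-H(S)\big]^+,
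\]
over $P_XP_SP_{Y|Z}$ with $\E[d(X,Y)]\le\Delta$. The first expression is the SRDf for source-independent sampling \cite[Theorem 2]{BN17}. Adapting to past samples therefore helps only an informed decoder.

\begin{example}
Nonconstant rules can be necessary. Let $X$ consist of three i.i.d.\ Bernoulli($\frac14$) components, and let $\Delta=0$. Then $Y=X$, and the constraint $\Psi(Z)\le0$ reads $3h(\frac14)\le H(Z)$. It fails for constant rules, for which $H(Z)\le\log3+h(\frac14)<3h(\frac14)$.

With all rules allowed, every $P_{S|X}$ arises from a random rule. When $X$ contains both symbols, sample a uniformly chosen $1$ with probability $\frac{31}{36}$, and a uniformly chosen $0$ otherwise. When it does not, sample uniformly. Then $H(Z)=\log6>3h(\frac14)$. So $\Delta=0$ is feasible for a $k$-RS but not for a strictly causal sampler. \qed
\end{example}

We turn to a $k$-MRS with uninformed decoder. The bound of \cite[Theorem 6]{BN17} is
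\begin{equation}\label{e:F}
R_m^U(\Delta)\le F(\Delta)\triangleq\min\big\{I(Z\wedge Y):P_XP_{S|X}P_{Y|Z},\ \E[d(X,Y)]\le\Delta\big\}.
\end{equation}
Let $F_u(\Delta)$ be this minimum when $S=u(X)$ for a fixed rule $u$. It is noted in the conclusion of \cite{BN17} that $F$ becomes tight once convexified, and it is left open whether convexification is ever needed.

\begin{theorem}\label{t:mrs}
(i) The function $R_m^U$ is the lower convex envelope of $\min_uF_u$. Where it is finite, $F(\Delta)=R_m^U(\Delta)$ if and only if $F_u(\Delta)=R_m^U(\Delta)$ for some rule $u$.

\noindent(ii) There is a source with $m=2$, $k=1$ and component alphabets of sizes $2$ and $3$ for which, under the probability of error measure, $F$ has a jump in the interior of the interval where it is finite. In particular, $F$ is not convex. On an interval of distortion levels, $F(\Delta)>R_m^U(\Delta)+0.02$.
\end{theorem}

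\noindent{\it Remark}: With two binary components, some rule makes $Z$ a one-to-one function of $X$, so that $F=\rho$ is convex. The alphabets in (ii) are thus the smallest possible.

Finally, consider samplers that see the future. For a pmf $P_XP_{SY|X}$ and $V=T$ or $Z$, let
\[
\Phi(V)=I(X\wedge V,Y)-H(V).
\]
Call the pmf {\it nonsingular} if there are $x,x',z,y$ with $P(x,z,y)>0$, $P(x',z,y)>0$ and $P(z|x,y)\ne P(z|x',y)$.

\begin{theorem}\label{t:look}
(i) For noncausal sampling and every $\Delta\ge0$,
\begin{equation}\label{e:nc}
R_\infty(\Delta)=\min\big\{\Phi(T)^+:P_XP_{SY|X},\ \Phi(Z)\le0,\ \E[d(X,Y)]\le\Delta\big\},
\end{equation}
and the strong converse \eqref{e:strong} holds for $0\le R<R_\infty(\Delta)$.

\noindent(ii) Let $\Delta$ exceed the least level at which $R_\infty$ is finite. Then, as $\ell\to\infty$,
\[
0\le R_\ell(\Delta)-R_\infty(\Delta)=O(\ell^{-1}\log\ell).
\]

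\noindent(iii) Suppose in addition that $R_\infty^U(\Delta)>\rho(\Delta)$, and that every minimizer in \eqref{e:nc} for the uninformed decoder is nonsingular. Then
\[
R_\ell^U(\Delta)-R_\infty^U(\Delta)=\Theta(\ell^{-1}\log\ell).
\]
\end{theorem}

The following properties are used throughout.

\begin{lemma}\label{l:convex}
The minimizations in Theorems \ref{t:causal}, \ref{t:general} and \ref{t:look} are of continuous convex functions over compact convex sets. Each minimum is a nonincreasing, convex, lower semicontinuous function of $\Delta$. It is finite on a closed half-line and continuous there.
\end{lemma}

\noindent{\it Proof.} Independence of $U$ and $X$ is a linear condition on $P_{UXY}$. So is $X\MC U,O\MC Y$, because $P_{X|UO}$ does not depend on $P_U$ or $P_{Y|UX}$. Since $P_X$ is fixed, both terms in \eqref{e:psi} are convex and continuous in the joint pmf, and the same is true of $\Phi$. A constant $Y$ is feasible at level $d_{\max}$. The assertions follow from convexity and compactness. \qed

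Our last example separates memoryless, causal and noncausal sampling, and shows that the hypotheses of Theorem \ref{t:look}(iii) can be met.

\begin{example}\label{x:grid}
Let $X$ be uniform on $\{0,1,2\}^2$. The six values of $Z$ are the rows and columns of this grid, which we call lines, and $X$ lies on the line $Z$. By \eqref{e:ero}, $\rho(\Delta)=\log9-h(\Delta)-3\Delta$.

(a) {\it Minimum distortion.} If $O=Z$, then for each value of $U$ the reproduction is generated from an rv with six values. Hence a $k$-MRS cannot reach any $\Delta<\frac13$, with either decoder.

Let $\Delta^*\approx0.104$ be the root in $(0,\frac23)$ of $h(\Delta)+\Delta=\log\frac32$. Take $S$ uniform and independent of $X$. Let $Y$ copy the sampled component, and reproduce the other through a ternary symmetric channel with error probability $\Delta^*$. With $U$ the constant rule $S$, both sides of the first constraint in \eqref{e:con} equal $1$. So a strictly causal sampler reaches $\Delta^*$.

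No sampler does better. Let $Y'=Y$ if $Y$ lies on $Z$, and otherwise let $Y'$ be a fixed point of $Z$. For a feasible pmf in \eqref{e:nc}, Fano's inequality gives
\begin{equation}\label{e:fano}
\log\tfrac32\le\log9-H(Z)\le H(X|Z,Y)\le h(\Delta')+\Delta',\qquad \Delta'=P(Y'\ne X)\le\Delta .
\end{equation}
Thus $\Delta\ge\Delta^*$.

(b) {\it At $\Delta=\frac15$, we have $\rho=R_\infty^U<R^U<R_m^U=\infty$.} Here $1.847<\rho<1.849$. Let $Y$ be uniform and $X=Y+N\pmod 3$. The noise $N$ is independent of $Y$, equals $0$ with probability $\frac45$, and takes each other value with probability $\frac1{40}$. If exactly one component of $N$ is zero, let $S$ select it. Otherwise let $S$ be uniform. Then $Z$ is uniform, $I(X\wedge Y)=\rho$, and
\[
I(X\wedge Z|Y)=H(S,N_S)-H(S|N)=h(0.1)+0.2<0.670 .
\]
Since $1.849+0.670<\log6$, we get $\Phi(Z)<0$ and $R_\infty^U=\rho$.

Suppose that a minimizer in \eqref{e:RU} also had $I(X\wedge Y|U)=\rho$. Then Fano's inequality for $H(X|U,Y)$ is an equality. So, given $(U,Y)$, the source equals $Y$ with probability $\frac45$ and each other point with probability $\frac1{40}$. A rule maps at most three points to any line. Therefore the conditional pmf of $Z$ given $(U,Y)$ is majorized by $(\frac{34}{40},\frac3{40},\frac3{40})$, and $H(Z|U,Y)\ge h(0.15)+0.15>0.759$. This gives
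\[
\Psi(Z)=\rho+H(Z|U,Y)-H(Z)>1.847+0.759-\log6>0,
\]
a contradiction.

(c) {\it Theorem \ref{t:look}(iii) applies for all $\Delta>\Delta^*$ sufficiently close to $\Delta^*$.} Consider any feasible pmf at $\Delta=\Delta^*$. Equality holds throughout \eqref{e:fano}. So $Z$ is uniform and, given $(Z,Y)$, the source equals $Y'$ with probability $1-\Delta^*$ and each other point of $Z$ with probability $\Delta^*/2$. As $P(Y'\ne X)=P(Y\ne X)$, it follows that $Y$ lies on $Z$ almost surely. Hence
\[
\tfrac19=P_X(x)=(1-\tfrac32\Delta^*)P_Y(x)+\tfrac16\Delta^*,
\]
and $Y$ is uniform.

Since $\frac16$ is not a multiple of $\frac19$, $Z$ is not a function of $Y$. Choose $(z,y)$ with $0<P(z|y)<1$. For $x=y$ we have $P(z|x,y)=P(z|y)<1$. For any other point $x'$ of $z$ we have $P(z|x',y)=1$. So the pmf is nonsingular. Also, $X$ and $Y$ always share a line, whence
\[
I(X\wedge Y)\ge\log9-h(\Delta^*)-2\Delta^*>\rho(\Delta^*).
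\]
By compactness, both strict properties persist for all feasible pmfs at levels slightly above $\Delta^*$. \qed
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Achievability proofs}

The basic construction is Lemma \ref{l:ach}. Applied to single letters it gives Theorems \ref{t:causal} and \ref{t:general}, and applied to blocks of letters it gives Theorem \ref{t:look}(i) and (ii).

\begin{lemma}\label{l:ach}
Let $U$ be a finite-valued rv, independent of $X$, each value of which specifies a rule in $\cU$. Let $S=U(X)$ and $X\MC U,O\MC Y$. If $\Psi(Z)<0$, $R\ge0$ and $R>\Psi(T)$, then $R$ is achievable at level $\E[d(X,Y)]$ with a deterministic $(\cU,O)$-sampler.
\end{lemma}

\noindent{\bf Proof:} Choose $\delta>0$ with $\Psi(Z)+2\delta<0$ and $\Psi(T)+2\delta<R$. Put
\[
K=\lceil2^{n(I(X\wedge Y|U)+\delta)}\rceil,\qquad L=\lceil2^{nR}\rceil .
\]
Boldface denotes sequences of length $n$. A sequence is $\ep$-typical if the frequency of every symbol lies within a factor $1\pm\ep$ of its probability.

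{\it Quantizer.} Let $(\bU,\bX)$ be i.i.d.\ with pmf $P_UP_X$. By the Markov condition, $I(X\wedge Y|U)=I(O\wedge Y|U)$. The covering lemma \cite[Lemma 3.3]{EK11} states that, for small $\ep'>0$, among $K$ sequences drawn independently from $P^n_{Y|U}(\cdot|\bU)$ there is one that is jointly $\ep'$-typical with $(\bU,\bO)$, with probability tending to one. Fixing a good draw for each $\bu$, we obtain codewords $c(\bu,j)$, $1\le j\le K$, and a selection map $j^*(\bu,{\mathbf o})$.

The selected codeword is a function of $(\bU,\bO)$. Given these, the letters of $\bX$ are independent with pmfs $P_{X|UO}=P_{X|UOY}$. By the law of large numbers, for $\ep>\ep'$,
\begin{equation}\label{e:typ}
P\Big(\big(\bU,\bX,c(\bU,j^*(\bU,\bO))\big)\text{ is $\ep$-typical}\Big)\to1 .
\end{equation}

{\it Sampler.} We use $B+1$ blocks of length $n$. For each block $b$ and each $1\le j\le K$, draw a sequence $\bu_b(j)$ from $P_U^n$ and a label $\beta_b(j)$ uniformly from $\{1,\ldots,L\}$. All these draws are independent of one another and of the source.

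Set $J_0=1$. In block $b$ the sampler applies, letter by letter, the rules in $\bU_b=\bu_b(J_{b-1})$. At the end of the block it computes $J_b=j^*(\bU_b,\bO_b)$. The index $J_{b-1}$ is independent of the table $\bu_b(\cdot)$ and of $\bX_b$. Hence $(\bU_b,\bX_b)$ is i.i.d.\ with pmf $P_UP_X$, and \eqref{e:typ} applies in every block.

{\it Encoder and decoder.} For $V=Z$ or $T$ and $b\le B$, define
\[
\Lambda(j)=\frac{P^n_{V|UY}\big(\bV_b\,|\,\bU_b,c(\bU_b,j)\big)}{P^n_{V|U}(\bV_b|\bU_b)},\qquad
\Lambda'(j)=\frac{P^n_{V|U}\big(\bV_{b+1}|\bu_{b+1}(j)\big)}{P^n_V(\bV_{b+1})},
\]
with $P_{V|UY}(\cdot|u,y)$ an arbitrary pmf when $P_{UY}(u,y)=0$. Say that $j$ {\it passes the $V$-test} if
\[
\Lambda(j)\Lambda'(j)\ge\tau_V\triangleq2^{n(I(U,Y\wedge V)-\delta)} .
\]
A terminal that observes the $V$-sequence and knows $J_{b-1}$ can perform this test.

For $b=1,\ldots,B$ in turn, the encoder estimates $J_b$ as the unique index that passes the $Z$-test, and sends its label. The decoder estimates $J_b$ as the unique index that has the received label and passes the $T$-test. Each terminal uses its own estimate of $J_{b-1}$, and chooses the index $1$ if its search fails. The decoder outputs its estimate of $c(\bU_b,J_b)$ in block $b\le B$, and a fixed sequence in block $B+1$.

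{\it Errors.} We analyze the tests formed with the true $\bU_b$. If they all single out $J_b$, then by induction on $b$ all estimates of both terminals are correct. For $\ep$ small enough, typicality in blocks $b$ and $b+1$ gives
\[
\tfrac1n\log\Lambda(J_b)\Lambda'(J_b)\ge I(Y\wedge V|U)+I(U\wedge V)-\delta,
\]
so that $J_b$ passes both tests.

Now fix $j$. Condition on the source and tables through block $b$, and on $(\bU_{b+1},\bX_{b+1})$. On the event $J_b\ne j$, the sequence $\bu_{b+1}(j)$ still has pmf $P_U^n$, so $\Lambda'(j)$ has conditional mean $1$. Next, given $\bU_b$, the sequence $\bV_b$ has pmf $P^n_{V|U}(\cdot|\bU_b)$ and $c(\bU_b,j)$ is fixed. So $\E[\Lambda(j)]\le1$. Markov's inequality now gives
\[
P(J_b\ne j,\ j\text{ passes the $V$-test})\le1/\tau_V .
\]
The labels are independent of the tests and of $J_b$. By \eqref{e:psi2} and the union bound, the probabilities that a wrong index qualifies at the encoder and at the decoder are at most
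\[
\frac K{\tau_Z}\le2\cdot2^{n(\Psi(Z)+2\delta)}\qquad\text{and}\qquad
\frac K{L\tau_T}\le2\cdot2^{n(\Psi(T)+2\delta-R)},
\]
respectively. Both tend to zero.

Consequently, for some realization of the tables and labels, the probability of an error or of an atypical block tends to zero. The resulting sampler is a deterministic $(\cU,O)$-sampler. The rate is at most $R+o(1)$, and the expected distortion is at most
\[
(1+\ep)\E[d(X,Y)]+\frac{d_{\max}}{B+1}+o(1).
\]
Take $\ep$ small and $B$ large. For a length not divisible by $B+1$, the remaining letters are reproduced arbitrarily. \qed

\vspace{0.2cm}
\noindent{\bf Theorems \ref{t:causal} and \ref{t:general}}: Let $P$ be a minimizer at level $\Delta$, with value $r$. Under $P^\circ$, let $U$ be uniform over the constant rules and let $Y$ be constant. Then $\Psi(Z)=-\log M_k<0$ and $\Psi(T)\le0$ under $P^\circ$. By convexity, for $0<\theta<1$ the mixture $(1-\theta)P+\theta P^\circ$ satisfies the Markov condition and
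\[
\Psi(Z)<0,\qquad\Psi(T)\le r,\qquad\E[d(X,Y)]\le\Delta+\theta d_{\max}.
\]
Apply Lemma \ref{l:ach} with $R=r+\theta$, and let $\theta\to0$. \qed

\vspace{0.2cm}
\noindent{\bf Theorem \ref{t:look}(i), (ii)}: We use the strong functional representation lemma in its conditional form \cite[Theorem 1 and the comment following it]{LE18}. For finite-valued rvs $(A,B,C)$, there is a $W$ independent of $(A,C)$ such that $B$ can be represented as a function of $(A,C,W)$, with
\[
H(B|C,W)\le I(A\wedge B|C)+\log\big(I(A\wedge B|C)+1\big)+4 .
\]
We may take $W$ finite-valued, by replacing it with the map that it induces.

Write $r(\Delta)$ for the right side of \eqref{e:nc}, and set
\[
c_\ell=2\log(\ell\log|\cX|+1)+8,\qquad\theta_\ell=\frac{c_\ell+1}{\ell\log M_k}.
\]
Let $\ell$ be so large that $\theta_\ell<1$. Mix a minimizer at level $\Delta$, with weight $1-\theta_\ell$, and the pmf under which $S$ is uniform and independent of $X$ and $Y$ is constant. The latter has $\Phi(Z)=-\log M_k$ and $\Phi(T)\le0$. So the mixture satisfies
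\[
\ell\,\Phi(Z)\le-c_\ell-1,\qquad\Phi(T)\le r(\Delta),\qquad\E[d(X,Y)]\le\Delta+\theta_\ell d_{\max}.
\]

Take $\ell$ i.i.d.\ copies of the mixture. Represent $Y^\ell$ as a function of $(X^\ell,W_1)$, and then $S^\ell$ as a function of $(X^\ell,Y^\ell,W_2)$, with $X^\ell,W_1,W_2$ independent. For $U=(W_1,W_2)$,
\begin{align*}
H(Y^\ell|U)&\le\ell I(X\wedge Y)+c_\ell/2,\\
H(S^\ell|Y^\ell,U)&\le\ell I(X\wedge S|Y)+c_\ell/2,\\
H(Z^\ell|S^\ell,Y^\ell,U)&\le\ell H(Z|S,Y)=\ell I(X\wedge Z|S,Y).
\end{align*}
Adding the first one, two or three lines shows, for $V$ constant, $V=S$ and $V=Z$, that
\[
I(X^\ell\wedge U,V^\ell,Y^\ell)-H(V^\ell)=H(V^\ell,Y^\ell|U)-\ell H(V)\le\ell\,\Phi(V)+c_\ell .
\]
The left side is $\Psi$ for the source with letters $X^\ell$ and rules $\cX^\ell\to\cAk^\ell$. The proof of Lemma \ref{l:ach} applies unchanged to this source, with record $(S^\ell,X^\ell)$. A causal sampler for it has look-ahead less than $\ell$ for the original source. Hence
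\begin{equation}\label{e:lookup}
R_\infty(\Delta+\theta_\ell d_{\max})\le R_\ell(\Delta+\theta_\ell d_{\max})\le r(\Delta)+c_\ell/\ell .
\end{equation}
Letting $\ell\to\infty$ proves achievability in (i). The converse below gives $R_\infty=r$. The convex function $r$ is Lipschitz near any interior point of its domain, so \eqref{e:lookup} at level $\Delta-\theta_\ell d_{\max}$ yields (ii). \qed

\subsection{Converse proofs}

A single argument gives the weak and strong converses for all the single-letter formulas. We then treat the $k$-MRS and, last, finite look-ahead.

\vspace{0.2cm}
\noindent{\bf Theorems \ref{t:causal}, \ref{t:general} and \ref{t:look}(i)}: Write $r(\Delta)$ for the minimum in Theorem \ref{t:general}. Suppose that a code of length $n$ and rate at most $R$ has $P(d(X^n,Y^n)\le\Delta)>2^{-n\gamma}$. By fixing the seed, we may assume that its sampler is deterministic. Then all the sequences are functions of $X^n$. Let $G$ be the set of $x^n$ reproduced with distortion at most $\Delta$.

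In the next calculation, {\it all entropies and expectations refer to the law conditioned on $X^n\in G$}, while $P_X$ remains the source pmf. Let $(U,X,S,O,Z,T,Y)$ be the values at an independent, uniformly chosen time, and let $\tilde P$ be their pmf. Then $S=U(X)$ and $\E[d(X,Y)]\le\Delta$. With $a=\E[-\log P_X(X)]\ge H(X)$,
\begin{equation}\label{e:HXn}
H(X^n)=na+\log P_X^n(G)\ge n(a-\gamma).
\end{equation}

Since $U_t$ is a function of $O^{t-1}$ and $Y_t$ is a function of $O^n$,
\begin{align*}
H(X^n)=H(O^n)+H(X^n|O^n)&\le nH(O|U)+nH(X|U,O,Y)\\
&=n\big[H(X|U)-I(X\wedge Y|U,O)\big].
\end{align*}
As $a-H(X|U)=D(\tilde P_{UX}\|\tilde P_U\times P_X)$, comparison with \eqref{e:HXn} gives
\begin{equation}\label{e:c1}
D(\tilde P_{UX}\|\tilde P_U\times P_X)+I(X\wedge Y|U,O)\le\gamma .
\end{equation}

Next, let $V=Z$ or $T$. Since $U_t$ is also a function of $X^{t-1}$,
\[
H(X^n|V^n,Y^n)=\sum_tH(X_t|X^{t-1},V^n,Y^n)\le nH(X|U,V,Y).
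\]
Together with \eqref{e:HXn}, this shows that
\[
H(V^n,Y^n)=H(X^n)-H(X^n|V^n,Y^n)\ge n\big[I(X\wedge U,V,Y)-\gamma\big].
\]
On the other hand, $H(Z^n,Y^n)=H(Z^n)\le nH(Z)$ and $H(T^n,Y^n)\le nH(T)+nR$. With $\Psi$ defined by \eqref{e:psi}, we conclude that
\begin{equation}\label{e:c2}
\Psi(Z)\le\gamma,\qquad\Psi(T)\le R+\gamma .
\end{equation}

If \eqref{e:strong} fails for every $\gamma>0$, the corresponding pmfs $\tilde P$ have a limit point as $\gamma\to0$. By \eqref{e:c1} and \eqref{e:c2}, this limit is feasible at level $\Delta$ and has $\Psi(T)^+\le R$. So $r(\Delta)\le R$. This proves \eqref{e:strong} for all $0\le R<r(\Delta)$.

Now let $R$ be achievable at level $\Delta$. For each $\ep>0$ and all large $n$, Markov's inequality gives a code of rate at most $R+\ep$ with
\[
P\big(d(X^n,Y^n)\le\Delta+2\ep\big)\ge\frac{\ep}{\Delta+2\ep}.
\]
By \eqref{e:strong}, $R+\ep\ge r(\Delta+2\ep)$. Lower semicontinuity gives $R\ge r(\Delta)$.

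For a noncausal sampler, omit $U$ and $O$. Then $H(X^n)\le nH(X)$ yields $D(\tilde P_X\|P_X)\le\gamma$ in place of \eqref{e:c1}, and \eqref{e:c2} holds with $\Phi$ in place of $\Psi$. The rest is unchanged. \qed

\vspace{0.2cm}
\noindent{\bf Theorem \ref{t:mrs}}: Apply Theorem \ref{t:general} with all rules and $O=Z$. It shows that $R_m^U(\Delta)$ is at least
\begin{equation}\label{e:env}
\min\big\{I(Z\wedge Y|U):P_UP_XP_{Y|UZ},\ \E[d(X,Y)]\le\Delta\big\},
\end{equation}
which is the lower convex envelope of $\min_uF_u$. By \eqref{e:F}, $R_m^U\le F\le\min_uF_u$. Also $R_m^U$ is convex, because concatenating codes keeps the sampler memoryless. So $R_m^U$ equals \eqref{e:env}, and the ``if'' part of the criterion follows.

Conversely, let $F(\Delta)=R_m^U(\Delta)<\infty$ be attained by $P_{S|X}$ and $W=P_{Y|Z}$. Let $U$ be a random rule, independent of $X$, whose values $U(x)$, $x\in\cX$, are independent with pmfs $P_{S|X=x}$. Generate $Y$ from $Z$ by $W$. This is feasible in \eqref{e:env}, so
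\[
R_m^U(\Delta)\le I(Z\wedge Y|U)=F(\Delta)-I(U\wedge Y).
\]
Hence $Y$ is independent of $U$.

Take $s,s'$ in the support of $P_{S|X=x}$. There are two rules in the support of $U$ that differ only at $x$, where they take the values $s$ and $s'$. They induce the same pmf of $Y$, so $W(\cdot|s,x_s)=W(\cdot|s',x_{s'})$. It follows that every rule $u$ in the support of $U$ induces the same pmf of $(X,Y)$. Under such a rule $Z$ is a function of $X$, and therefore
\[
F_u(\Delta)\le I(X\wedge Y)\le I(Z\wedge Y)=F(\Delta).
\]
This proves (i). Part (ii) is proved in the Appendix. \qed

\vspace{0.2cm}
\noindent{\bf Theorem \ref{t:look}(iii)}: The decoder is uninformed, and we drop the superscript $U$. For a pmf $P_XP_{SY|X}$, let
\[
\iota(x,z,y)=\log\frac{P(x|z,y)}{P(x|y)}=\log\frac{P(z|x,y)}{P(z|y)} .
\]
Call the pmf {\it $\kappa$-nonsingular} if, for some $x,x',z,y$, each of $P(x,z,y)$, $P(x',z,y)$ and $|\iota(x,z,y)-\iota(x',z,y)|$ exceeds $\kappa$. This is an open condition. By the hypothesis and compactness, there are $\kappa,\ep_0>0$ such that every pmf with
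\begin{equation}\label{e:near}
\Phi(Z)\le0,\qquad\E[d(X,Y)]\le\Delta+\ep_0,\qquad I(X\wedge Y)\le R_\infty(\Delta)+\ep_0
\end{equation}
is $\kappa$-nonsingular. By (ii), we may assume that $R_\ell(\Delta)<R_\infty(\Delta)+\ep_0/2$.

{\it Step 1: two redundancies.} Let $0<\ep<\ep_0/2$. Take a code with a deterministic sampler of look-ahead $\ell$, length $n$ divisible by $\ell$, rate at most $R_\ell(\Delta)+\ep$, and expected distortion at most $\Delta+\ep$. Let $(X,S,Y)$ be the values at a uniformly chosen time, with pmf $\bar P$. No change of measure is made here. Define
\[
e_0=H(X|Y)-\tfrac1nH(X^n|Y^n),\qquad e_1=H(X|Z,Y)-\tfrac1nH(X^n|Z^n,Y^n).
\]
Both are nonnegative. Since $I(X^n\wedge Y^n)$ is at most $n$ times the rate, and $I(X^n\wedge Z^n,Y^n)=H(Z^n)\le nH(Z)$,
\begin{equation}\label{e:red}
I(X\wedge Y)+e_0\le R_\ell(\Delta)+\ep,\qquad\Phi(Z)\le-e_1 .
\end{equation}
So $\bar P$ satisfies \eqref{e:near} and is $\kappa$-nonsingular. Let $\iota$ and $(z,y)$ now refer to $\bar P$. Steps 2 and 3 show that, for all $\ell$ beyond a threshold depending only on $\kappa$,
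\begin{equation}\label{e:goal}
e_0+e_1\ge\frac\kappa{20}\,\frac{\log\ell}\ell .
\end{equation}

{\it Step 2: reduction to one block.} Split time into $n/\ell$ blocks of length $\ell$; boldface now denotes such blocks. Let $C_j=(\bX_1,\ldots,\bX_{j-1},\bX_{j+1})$, with the last entry omitted for the last block. Because the look-ahead is $\ell$, the block $\bZ_j$ is a function of $(C_j,\bX_j)$.

For $V$ constant or $V=Z$, put
\[
\sigma_j=\E\big[-\log\bar P^{\ell}(\bX_j|\bV_j,\bY_j)\big],\qquad D_j=\sigma_j-H(\bX_j|C_j,\bV_j,\bY_j).
\]
Then $\sum_j\sigma_j=nH(X|V,Y)$. Expand $H(X^n|V^n,Y^n)$ by the chain rule, taking the blocks in the order $2,1,4,3,\ldots$. The term of an odd block $j$ is conditioned on $C_j$, so it is at most $\sigma_j-D_j$. The term of an even block is at most $\sigma_j$. The order $1,3,2,5,4,\ldots$ gives the same bounds with the parities exchanged. Hence
\[
\sum_jD_j\le2\big[nH(X|V,Y)-H(X^n|V^n,Y^n)\big].
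\]

Choose a block $J$ uniformly and independently. Let $C=(J,C_J)$ and $(\bX,\bZ,\bY)=(\bX_J,\bZ_J,\bY_J)$. Define
\[
\xi_0=\log\frac{P(\bX|C,\bY)}{\bar P^{\ell}(\bX|\bY)},\qquad
\xi_1=\log\frac{P(\bX|C,\bZ,\bY)}{\bar P^{\ell}(\bX|\bZ,\bY)} .
\]
Their means are conditional divergences, hence nonnegative, and the preceding bound says that
\begin{equation}\label{e:D}
D\triangleq\E[\xi_0]+\E[\xi_1]\le2\ell(e_0+e_1).
\end{equation}

{\it Step 3: anticoncentration.} Since $\bZ$ is a function of $(C,\bX)$, we have $P(\bX|C,\bY)=P(\bZ|C,\bY)P(\bX|C,\bZ,\bY)$. Therefore
\begin{equation}\label{e:sum}
\xi_0-\xi_1=\log P(\bZ|C,\bY)+\sum_{t=1}^\ell\iota(X_t,Z_t,Y_t),
\end{equation}
where $t$ indexes the letters of the chosen block.

The negative part of a log-likelihood ratio has mean at most $\max_{0<s\le1}s\log(1/s)<1$. So $\E|\xi_0-\xi_1|\le D+4$. Let $\nu$ count the positions with $(Z_t,Y_t)=(z,y)$. Then $\nu\le\ell$ and $\E[\nu]\ge\kappa\ell$, so $P(\nu\ge\kappa\ell/2)\ge\kappa/2$. Let $\mathcal E$ be the event that $\nu\ge\kappa\ell/2$ and that the right side of \eqref{e:sum} has absolute value at most $4(D+4)/\kappa$. By Markov's inequality, $P(\mathcal E)\ge\kappa/4$.

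Let $P'$ give $(C,\bZ,\bY)$ the same law as $P$, but make the $X_t$ conditionally independent with pmfs $\bar P(\cdot|Z_t,Y_t)$. Then $D(P\|P')=\E[\xi_1]\le D$. Write $Q(\zeta)=\sup_aP(a\le\zeta\le a+\kappa)$. The Kolmogorov--Rogozin inequality \cite{Rog61} states that independent real rvs satisfy
\[
Q\Big(\sum_t\zeta_t\Big)\le c_0\Big(\sum_t\big(1-Q(\zeta_t)\big)\Big)^{-1/2}
\]
with an absolute constant $c_0$. Under $P'$ and given $(C,\bZ,\bY)$, the first term on the right of \eqref{e:sum} is constant and the others are independent. By $\kappa$-nonsingularity, at least $\nu$ of them have $Q\le1-\kappa$. Covering the interval in the definition of $\mathcal E$ by intervals of length $\kappa$, we get
\[
P'(\mathcal E)\le c_\kappa(D+4)/\sqrt\ell,
\]
where $c_\kappa$ depends only on $\kappa$. Data processing for divergence now gives
\[
D\ge P(\mathcal E)\log\frac1{P'(\mathcal E)}-1\ge\frac\kappa4\log\frac{\sqrt\ell}{c_\kappa(D+4)}-1 .
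\]
For large $\ell$ this forces $D\ge\frac\kappa{10}\log\ell$. With \eqref{e:D}, it proves \eqref{e:goal}.

{\it Step 4: the cost in rate.} Let $g=R_\infty(\Delta)-\rho(\Delta)$ and $\lambda=\log|\cX|$, so that $0<g\le\lambda$. Let $P^*$ attain $\rho(\Delta)$, with $S$ constant. Under $P^*$ we have $\Phi(Z)\le\lambda$. By \eqref{e:red} and convexity, the mixture $(\lambda\bar P+e_1P^*)/(\lambda+e_1)$ is feasible in \eqref{e:nc} at level $\Delta+\ep$. Convexity of mutual information then gives, under $\bar P$,
\[
I(X\wedge Y)\ge R_\infty(\Delta+\ep)+\frac{e_1}\lambda\big[R_\infty(\Delta+\ep)-\rho(\Delta)\big].
\]
For small $\ep$ the bracket is at least $g/2$. By \eqref{e:red} and \eqref{e:goal},
\[
R_\ell(\Delta)+\ep-R_\infty(\Delta+\ep)\ge\frac g{2\lambda}(e_0+e_1)\ge\frac{g\kappa}{40\lambda}\,\frac{\log\ell}\ell .
\]
Letting $\ep\to0$ and using (ii) completes the proof. \qed

\section{Conclusion}

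The SRDf of the general causal sampler has a single-letter form for both decoders, and it obeys a strong converse. An optimal sampler uses its choice of rules to describe the past. This lets the encoder reproduce components that it never saw, and it relieves the link to an informed decoder. Without memory and with an uninformed decoder, a single sampling pmf used at all times can be strictly suboptimal.

For look-ahead, we have determined the cases $\ell=0$ and $\ell=\infty$ and the order of convergence. We have not found a single-letter formula for a fixed $0<\ell<\infty$. Our lower bound on the order is proved only for an uninformed decoder, under the hypotheses of Theorem \ref{t:look}(iii).

\appendix
\section*{Proof of Theorem \ref{t:mrs}(ii)}

Let $\cX=\cY=\{1,2\}\times\{1,2,3\}$, $p=10^{-2}$ and $\eta=10^{-5}$. Write $a=(1,1)$ and $b=(2,2)$. Set
\[
P_X(a)=1-5p+\eta,\qquad P_X(b)=p-\eta,
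\]
and give each of the other four points probability $p$. The five values of $Z$ are the two rows and three columns of the grid.

{\it Two rules.} The first rule assigns the points as follows:
\[
(1,2),b\mapsto\text{column }2;\quad a\mapsto\text{row }1;\quad(2,3)\mapsto\text{row }2;\quad(2,1)\mapsto\text{column }1;\quad(1,3)\mapsto\text{column }3.
\]
It permits error probability $p-\eta$, so $F$ is finite on $[p-\eta,\infty)$. The second rule is the same, except that $(1,2)$ goes to row $1$. It permits error probability $p$. Since $s\mapsto s\,h(p/s)$ is increasing, it gives
\begin{equation}\label{e:up}
F(p)\le H(Z)\le H(X)-0.96\,h(1/96)<H(X)-0.08 .
\end{equation}

{\it A lower bound for $\Delta<p$.} Take any $P_{S|X}$ and $W=P_{Y|Z}$ with $P(Y\ne X)<p$. Let $q=P_{XZ}$, and let $\hat x(z)$ maximize $q(\cdot,z)$. Then
\begin{equation}\label{e:map}
P(Y\ne X)=P(\hat x(Z)\ne X)+\sum_{z,y}W(y|z)\big[q(\hat x(z),z)-q(y,z)\big],
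\end{equation}
and each bracket is nonnegative. Since $P(\hat x(Z)\ne X)<p$, the map $\hat x$ takes every value other than $b$. It is thus a bijection from the five lines onto those five points, and it errs whenever $X=b$. Consequently, the sum in \eqref{e:map} is less than $\eta$, and
\begin{equation}\label{e:small}
P\big(X\ne b,\ X\ne\hat x(Z)\big)<\eta .
\end{equation}

Let $z_a=\hat x^{-1}(a)$. By \eqref{e:small}, $q(a,z_a)>0$. So the line $z_a$ passes through $a$ and does not contain $b$. Using \eqref{e:small} again, we bound the bracket in \eqref{e:map} in two cases.
\begin{itemize}
\item If $z=z_a$ and $y\ne a$, it is at least $P_X(a)-2\eta\ge P_Z(z)/3$.
\item If $z\ne z_a$ and $y=a$, it is at least $p-2\eta\ge P_Z(z)/3$, because $P_Z(z)\le2p$.
\end{itemize}
Hence the events $\{Y=a\}$ and $\{Z=z_a\}$ differ by a set of probability less than $3\eta$. By \eqref{e:small}, the events $\{Z=z_a\}$ and $\{X=a\}$ differ by a set of probability less than $\eta$. If $E$ is the indicator of $\{X=a\}$, it follows that
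\[
H(E|Y)\le h(4\eta)<0.0007 .
\]

On $\{X\ne a\}$, which has probability $w=5p-\eta$, the source takes five values and the conditional error probability is at most $p/w<\frac45$. Fano's inequality gives
\[
H(X|E,Y)\le w\,h(p/w)+p\log4\le5p\,h(\tfrac15)+2p<0.0561 .
\]
Therefore $I(Z\wedge Y)\ge I(X\wedge Y)>H(X)-0.057$, and so
\begin{equation}\label{e:low}
F(\Delta)\ge H(X)-0.057\qquad\text{for all }\Delta<p .
\end{equation}

By \eqref{e:up} and \eqref{e:low}, $F$ jumps by more than $0.023$ at $p$, which is an interior point of $[p-\eta,\infty)$. The convex function $R_m^U$ is finite on that half-line, so it is continuous at $p$, and $R_m^U(p)\le F(p)$. Hence $F(\Delta)>R_m^U(\Delta)+0.02$ for all $\Delta<p$ sufficiently close to $p$. \qed

\end{document}
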